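# A short proof of the Hu–Nualart theorem on rough differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Nualart defined $\int f(x)\,dy$ by fractional derivatives for paths of Hölder order $\beta\in(\frac13,\frac12)$, and proved existence, uniqueness and stability for $dx=f(x)\,dy$. We give short proofs under their hypotheses. For the equation, one a priori bound suffices: applied to the difference quotient of two solutions, it is the stability estimate. For the integral, the fractional formula evaluated on a step function is exactly a compensated Riemann sum.

## 1. Statements and background

### 1.1 Notation

Fix $T>0$, $\frac13<\beta<\frac12$ and $\frac1\beta-2<\lambda\le1$, and put $\theta=(2+\lambda)\beta>1$. For a path, write $x_{st}=x_t-x_s$. Set $\|H\|_\kappa=\sup_{s<t}|H_{st}|/(t-s)^\kappa$, and let $[g]_\lambda$ be the $\lambda$-Hölder constant of a function of space. We use Euclidean norms for vectors, projective norms for tensors and operator norms for linear maps.

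A *multiplicative functional* is a triple $(x,y,X)$ with $\|x\|_\beta,\|y\|_\beta,\|X\|_{2\beta}<\infty$ and
$$X_{st}=X_{su}+X_{ut}+x_{su}\otimes y_{ut}\qquad(s\le u\le t).\tag{1}$$
We do not assume that it is a limit of smooth functionals.

For $g$ on $[a,b]$, extended by zero, and $0<\mu<1$, put
$$D^\mu_{a+}g(r)=\frac{\mu}{\Gamma(1-\mu)}\int_0^\infty\frac{g(r)-g(r-h)}{h^{1+\mu}}dh,\qquad I^\mu_{a+}g(r)=\frac1{\Gamma(\mu)}\int_0^\infty \frac{g(r-h)}{h^{1-\mu}}dh.$$
Replacing $r-h$ by $r+h$ defines $D^\mu_{b-}$ and $I^\mu_{b-}$. We omit the complex phases used in [HN], which cancel. We use three classical facts and their mirror images [SKM, §§2, 13].

- **(F1)** $I^\mu_{b-}I^\nu_{b-}=I^{\mu+\nu}_{b-}$.
- **(F2)** If $g$ is Hölder of order greater than $\mu$ and $g(b)=0$, then $D^\mu_{b-}g$ is bounded and $I^\mu_{b-}D^\mu_{b-}g=g$.
- **(F3)** If $g\in L^1$, then $D^\mu_{b-}I^\mu_{b-}g=g$ almost everywhere.

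### 1.2 The integral

Fix $\alpha$ with $1-\beta<\alpha<(1+\lambda\beta)/2$. Then
$$0<1-\alpha<\beta,\qquad 0<2\alpha-1<\lambda\beta,\qquad \alpha<(1+\lambda)\beta .$$
Let $(x,y,X)$ be a multiplicative functional. An *integrand* is a pair of paths $(Z,Z')$ such that
$$\|Z'\|_{\lambda\beta}<\infty,\qquad \|Z^\#\|_{(1+\lambda)\beta}<\infty,\qquad\text{where } Z^\#_{st}=Z_{st}-Z'_sx_{st}.$$
These are Gubinelli's controlled paths [G]. The case treated in [HN] is $(Z,Z')=(f(x),f'(x))$ with $[f']_\lambda<\infty$.

On an interval $[a,b]$ define
$$\widehat D^\alpha Z(r)=\frac1{\Gamma(1-\alpha)}\Big(\frac{Z_r}{(r-a)^\alpha}+\alpha\int_a^r\frac{Z^\#_{sr}\,ds}{(r-s)^{1+\alpha}}\Big),\qquad \mathcal DH(r)=\frac{1-\alpha}{\Gamma(\alpha)}\int_0^\infty\frac{H_{r,(r+h)\wedge b}}{h^{2-\alpha}}dh .$$
The Hu–Nualart integral is
$$\int_a^bZ\,dy:=\int_a^b\widehat D^\alpha Z(r)\,\mathcal Dy(r)\,dr+\int_a^bD^{2\alpha-1}_{a+}Z'(r)\,\Lambda(r)\,dr,\qquad \Lambda=D^{1-\alpha}_{b-}\mathcal DX.\tag{2}$$

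The 2006 preprint expresses $\Lambda$ through a kernel. For $1-\beta<\gamma<\alpha$ (their $\alpha-\varepsilon$) and $r<\xi<\eta<b$, let
$$G_r(\xi,\eta)=\frac{(\eta-\xi)^\alpha}{\Gamma(\alpha)\Gamma(1-\alpha)\Gamma(2\alpha-1)}\int_r^\xi\frac{(u-r)^{2\alpha-2}\,du}{(\xi-u)^\alpha(\eta-u)},$$
$$K_r=D^{\gamma,\xi}_{r+}D^{\gamma,\eta}_{b-}G_r,\qquad \Gamma^\gamma X(\xi,\eta)=D^{1-\gamma,\xi}_{\eta-}D^{1-\gamma,\eta}_{\xi+}X_{\xi\eta}.$$
The second superscript indicates the variable on which the derivative acts.

**Theorem A.**

1. The integral (2) is the limit of $\sum_{[s,t]\in\pi}(Z_sy_{st}+Z'_sX_{st})$ as the mesh of the partition $\pi$ of $[a,b]$ tends to zero. In particular it is additive and independent of $\alpha$.
2. If $y\in C^1$ and $X_{st}=\int_s^tx_{sr}\otimes\dot y_r\,dr$, then it equals $\int_a^bZ_r\dot y_r\,dr$.
3. With $N=\|X\|_{2\beta}+\|x\|_\beta\|y\|_\beta$ and $C=C(\beta,\lambda)$,
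$$\Big|\int_a^bZ\,dy-Z_ay_{ab}-Z'_aX_{ab}\Big|\le C\big(\|Z^\#\|_{(1+\lambda)\beta}\|y\|_\beta+\|Z'\|_{\lambda\beta}N\big)(b-a)^\theta.\tag{3}$$
4. The function $\Gamma^\gamma X$ is bounded, $\|K_r\|_{L^1}\le C_{\alpha,\gamma}(b-r)^{2(\alpha-\gamma)}$, and $\Lambda(r)=\iint_{r<\xi<\eta<b}K_r\,\Gamma^\gamma X\,d\xi\,d\eta$.

### 1.3 The equation

Let $(y,y,Y)$ be a multiplicative functional with $y$ in $\mathbb R^d$, and let $f=(f_1,\dots,f_d)$ be vector fields on $\mathbb R^m$. Following [HN], a *solution* of $dx=f(x)\,dy$ is a multiplicative functional $(x,y,X)$ such that, for all $s\le t$ and $1\le k\le d$,
$$x_t=x_0+\int_0^tf(x)\,dy,\qquad X^{\cdot k}_{st}=\int_s^tf(x)\,dv,\qquad\text{where } v_r=-Y^{\cdot k}_{rt}.\tag{4}$$
The second integral uses the functional $(x,v,V)$ on $[0,t]$, where
$$V^{lj}_{ab}=\int_a^bx^l_{ar}\,y^k_{rt}\,dy^j_r.$$
This is the integral (2) of a quadratic function of the path $(x^l,y^k)$, whose second-level terms against $y^j$ are $X^{lj}_{su}$ and $y^k_{su}y^j_{su}-Y^{jk}_{su}$. Section 4 checks that $(x,v,V)$ is multiplicative.

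**Theorem B.**

1. Suppose $\rho_f=\|f\|_\infty+\|f'\|_\infty+[f']_\lambda<\infty$. Then (4) has a solution for every $x_0$. With $M=2\rho_f(\|y\|_\beta+\|Y\|_{2\beta}^{1/2})$, every solution satisfies
$$|x_{st}|\le C(\beta,\lambda)\big(M(t-s)^\beta+M^{1/\beta}(t-s)\big).\tag{5}$$
In particular, if $\|y\|_\beta>0$, then for every $q\ge1/\beta$,
$$\sup_{t\le T}|x_t|\le|x_0|+T\Big\{C_0\,\rho_f\Big(\|y\|_\beta+\frac{\|Y\|_{2\beta}}{\|y\|_\beta}\Big)\vee1\Big\}^{q},\qquad C_0=C_0(\beta,\lambda,T).\tag{6}$$
2. Suppose also that $f''$ is bounded and $\lambda$-Hölder. Then the solution is unique. If $\tilde x$ is the solution for the data $(\tilde x_0,\tilde y,\tilde Y)$, then
$$\|x-\tilde x\|_\infty+\|x-\tilde x\|_\beta\le C\big(|x_0-\tilde x_0|+\|y-\tilde y\|_\beta+\|Y-\tilde Y\|_{2\beta}\big).\tag{7}$$
Here $C$ depends only on $\beta,\lambda,T$, the $C_b^{2+\lambda}$ norm of $f$, and bounds for the norms of $y,Y,\tilde y,\tilde Y$.

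Theorem B contains Theorems 4.1 and 4.2 and Corollary 4.3 of the preprint [HN]. Theorem A contains its integration theorem (Theorem 3.2, called 3.1 in its introduction) and its kernel estimate (Lemma 6.2). We do not treat its application to Brownian motion.

### 1.4 Earlier proofs and what is new

Well-posedness of rough differential equations is due to Lyons [L]. The standard modern proof is Gubinelli's [G]; see [FH, Theorems 8.3 and 8.5]. It proves the sewing lemma and estimates for integration and composition. It then proves a second set of estimates for differences, and runs a contraction argument. The proof in [HN] also needs both sets of estimates.

The shortest proof of existence and uniqueness that I know is Davie's [D, §3]. He bounds Euler schemes by induction. For uniqueness, he applies this bound to the derivative of the scheme in its initial point, and compares a solution with schemes restarted at every grid point. That argument does not include the dependence on the driver in (7). In [FV, Chapter 10], this dependence takes a separate analysis of differences. Related constructions by flows appear in [BR, BL].

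For the integral, Ito [I] proved that a fractional integral of controlled paths agrees with the limit of compensated Riemann sums.

The results are therefore known. The contribution here consists of three arguments.

- **Stability is a case of the a priori bound (§2).** The pair $(x,(\tilde x-x)/\delta)$ solves an equation whose coefficients are bounded independently of $\delta$. This gives uniqueness and all of (7) at once. No estimate for differences of remainders, variational equation, comparison of schemes or contraction is needed.
- **The fractional formula is exact on step functions (§3).** The compensated derivative is the ordinary fractional derivative of the path of Taylor polynomials. Freezing that path on a partition turns (2) into a Riemann sum. No sewing lemma, fractional integration by parts or smoothing of the driver is needed.
- **The kernel estimate follows from monotonicity (§5).** This replaces the six-step estimate in the appendix of [HN]. Section 5 serves only to identify the two expressions for $\Lambda$.

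Several ingredients are borrowed. Lemma 1 is Davie's induction, including his treatment of small errors [D, Lemma 3.4 and Remark 1]. We state it for a variant of the rough drivers of [BR]. Doubling variables and rescaling their difference is used for rough transport equations in [BG]. Approximation by step functions goes back to Zähle [Z] in the Young case. As I recall, the iterated-derivative form of $\Lambda$ is the one adopted in the journal version of [HN]. No result of rough path theory is assumed below.

### 1.5 Corrections to the preprint

The statements above correct the following slips in the 2006 text.

- Its kernel $G$ lacks the factor $\alpha/\Gamma(1-\alpha)$, which is dropped partway through the proof of its integration theorem.
- Its kernel $K$ differentiates $G(\xi,\eta)-G(\xi,b)$ instead of $G$, and so loses a boundary term. The same slip makes its Lemma 2.2 fail for $\varphi\equiv1$.
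- Its Definition 3.5 omits terms. We define $V$ by the construction used in the proof of its Proposition 3.6, and we restore the minus sign in $v$.
- Its stability estimate contains only the first term of $Y-\tilde Y=y\otimes(y-\tilde y)+(y-\tilde y)\otimes\tilde y$, and is false in that form. Take $d=m=1$, $f=\sin$, $x_0=\tilde x_0=1$, $y=\tilde y=0$, $Y=y\otimes\tilde y=0$ and $\tilde Y_{st}=t-s$. The printed bound is zero, but $x$ is constant while $\tilde x'=\sin\tilde x\cos\tilde x$.
- The constant in its Theorem 4.1 comes from estimates whose constants may depend on $\lambda$ and $T$. We display this dependence in (6).

## 2. One a priori bound

Write $H_{st}\approx\tilde H_{st}$ if the difference is $o(t-s)$, uniformly as $t-s\to0$. We first solve the equation in Davie's form:
$$x_{st}\approx f(x_s)y_{st}+\sum_{j,k}(f_k'f_j)(x_s)\,Y^{jk}_{st}.\tag{8}$$
Section 4 shows that (8) is equivalent to (4).

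A *driver* is a family of maps $A_{st},B_{st}:\mathbb R^n\to\mathbb R^n$, with $A_{st}\in C^1$, such that
$$A_{st}=A_{su}+A_{ut},\qquad B_{st}=B_{su}+B_{ut}+A'_{ut}A_{su}\qquad(s\le u\le t).\tag{9}$$
It has *size* $M>0$ on a convex set $U$ if, with $\omega_{st}=M(t-s)^\beta$, we have on $U$
$$|A_{st}|,\ |A'_{st}|,\ [A'_{st}]_\lambda\le\omega_{st},\qquad |B_{st}|,\ [B_{st}]_\lambda\le\omega_{st}^2.$$
A path $z$ is a *trajectory* if $R_{st}:=z_{st}-A_{st}(z_s)-B_{st}(z_s)\approx0$.

By (1), the two terms on the right of (8) form a driver. On $\mathbb R^m$ it has the size $M$ of Theorem B. If that $M$ is zero, the trajectories are the constants.

**Lemma 1.** Consider a driver of size $M$ on $U$. Put $Q=23/(1-(2/3)^{\theta-1})$ and $c=Q^{-1/\lambda}$, and let $\sigma\in\{0,1\}$. Let $z$ be a $U$-valued function on a finite, equally spaced grid. If
$$|R_{st}|\le Q\,\omega_{st}^{2+\lambda}+\sigma\,\omega_{st}^{1/\beta}\tag{10}$$
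holds for neighbouring grid points, then it holds for all grid points with $\omega_{st}\le c$. For such points, $|z_{st}|\le4\omega_{st}$.

*Proof.* When $\omega_{st}\le c$, inequality (10) gives $|R_{st}|\le2\omega_{st}^2$, and hence
$$|z_{st}-A_{st}(z_s)|\le3\omega_{st}^2,\qquad|z_{st}|\le4\omega_{st}.\tag{11}$$
We induct on the number of steps in $[s,t]$. If there are at least two, choose a grid point $u$ such that $u-s$ and $t-u$ are at most $\frac23(t-s)$. By (9),
$$\begin{aligned}R_{st}-R_{su}-R_{ut}={}&\big[A_{ut}(z_u)-A_{ut}(z_s)-A'_{ut}(z_s)z_{su}\big]\\&+A'_{ut}(z_s)\big[z_{su}-A_{su}(z_s)\big]+\big[B_{ut}(z_u)-B_{ut}(z_s)\big].\end{aligned}$$
Put $\omega=\omega_{st}$. By (11) on $[s,u]$, the right side has norm at most
$$\omega(4\omega)^{1+\lambda}+3\omega^3+\omega^2(4\omega)^\lambda\le23\,\omega^{2+\lambda}.$$
Since $\omega^{2+\lambda}$ and $\omega^{1/\beta}$ are proportional to $(t-s)^\theta$ and $t-s$ respectively,
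$$|R_{st}|\le\big((2/3)^{\theta-1}Q+23\big)\omega^{2+\lambda}+\sigma\omega^{1/\beta}.$$
This is (10). ∎

A trajectory in $U$ satisfies the hypothesis with $\sigma=1$ on every fine enough grid. Thus $|z_{st}|\le4\omega_{st}$ whenever $\omega_{st}\le c$. Cutting an arbitrary interval into $\lceil(\omega_{st}/c)^{1/\beta}\rceil$ equal parts gives the **a priori bound**
$$|z_{st}|\le C(\beta,\lambda)\big(\omega_{st}+\omega_{st}^{1/\beta}\big).\tag{12}$$
For solutions of (8), this is (5). It implies (6) for large $C_0$, because $2\|Y\|_{2\beta}^{1/2}\le\|y\|_\beta+\|Y\|_{2\beta}/\|y\|_\beta$.

**Existence.** On the grid of step $T/n$, define $x^n$ from $x_0$ by requiring $R=0$ between neighbouring points. Apply Lemma 1 with $\sigma=0$. It shows that the piecewise linear interpolants are equicontinuous, so a subsequence converges uniformly. The limit satisfies $|R_{st}|\le Q\omega_{st}^{2+\lambda}$ whenever $\omega_{st}<c$. Since $\theta>1$, it solves (8).

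**Uniqueness and stability.** Assume $f\in C_b^{2+\lambda}$. Let $x$ and $\tilde x$ solve (8) for $(y,Y)$ and $(\tilde y,\tilde Y)$, with drivers $(A,B)$ and $(\tilde A,\tilde B)$. For an interval $[a,b]$ put
$$\varrho=\|y-\tilde y\|_\beta+\|Y-\tilde Y\|_{2\beta},\qquad \delta=\delta_{ab}=\varrho+\sup_{[a,b]}|\tilde x-x|.$$
We claim that, with $C_1$ depending only on the quantities allowed in (7),
$$\|\tilde x-x\|_{\beta;[a,b]}\le C_1\delta_{ab}.\tag{13}$$
This is trivial if $\delta=0$. If $\delta>1$, it follows from (12) for $x$ and $\tilde x$ separately. So let $0<\delta\le1$.

The relations (9), and the property of being a trajectory, are preserved by Cartesian products and by linear changes of coordinates. Hence $z=(x,(\tilde x-x)/\delta)$ is a trajectory of the driver
$$A^\delta_{st}(\xi,w)=\Big(A_{st}(\xi),\ \frac{\tilde A_{st}(\xi+\delta w)-A_{st}(\xi)}\delta\Big),$$
with $B^\delta$ defined in the same way. On $[a,b]$ it stays in the convex set $U=\mathbb R^m\times\{|w|\le1\}$. The second component of $A_{st}^\delta$ equals
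$$f(\xi)\,\frac{\tilde y_{st}-y_{st}}\delta+\int_0^1\tilde A'_{st}(\xi+\tau\delta w)\,w\,d\tau .$$
Since $\varrho\le\delta\le1$ and $f\in C_b^{2+\lambda}$, its $C_b^{1+\lambda}(U)$ norm is at most $C(t-s)^\beta$. Since $f_k'f_j\in C_b^{1+\lambda}$, the same identity for $B^\delta_{st}$ bounds its $C_b^\lambda(U)$ norm by $C(t-s)^{2\beta}$. So this driver has a size on $U$ that is independent of $\delta$. Now (12), applied to $z$, gives (13).

If $C_1(b-a)^\beta\le\frac12$, then (13) yields $\delta_{ab}\le2(\varrho+|\tilde x_a-x_a|)$. Covering $[0,T]$ by $n$ such intervals gives $\delta_{0T}\le2^n(\varrho+|\tilde x_0-x_0|)$. Together with (13) on $[0,T]$, this proves (7), and hence uniqueness, for solutions of (8).

## 3. The integral: proof of Theorem A(1)–(3)

Put $L=b-a$ and $\nu=\alpha+\beta-1>0$, and write $I=I^{1-\alpha}_{b-}$. We repeatedly use
$$\int_0^\infty(h\wedge L)^\kappa h^{-1-\mu}dh=C L^{\kappa-\mu}\qquad(0<\mu<\kappa).\tag{14}$$
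For a $\beta$-Hölder path $w$ we have $\mathcal Dw=D^{1-\alpha}_{b-}(w_b-w)$. Thus (F2) gives
$$I\mathcal Dw(s)=w_{sb}.\tag{15}$$

**Step 1: bounds.** Stop $x,y,X$ at time $b$. For $a\le s<r\le b$ and $h>0$,
$$|X_{s,s+h}-X_{r,r+h}|\le2N(r-s)^\beta(h\wedge L)^\beta.$$
For $h\le r-s$, bound the two terms separately. For $h>r-s$, use (1) to write the difference as
$$X_{sr}-X_{s+h,r+h}+x_{sr}\otimes y_{r,r+h}-x_{s,s+h}\otimes y_{s+h,r+h}.$$
Hence $\|\mathcal DX\|_\beta\le CNL^\nu$ by (14). Also $\mathcal DX(b)=0$. By (14) and (F2),
$$|\mathcal Dy|\le C\|y\|_\beta L^\nu,\qquad|\Lambda|\le CNL^{2\nu},\qquad I\Lambda=\mathcal DX.\tag{16}$$

**Step 2: step functions.** For a path $P$ with values in affine maps, with linear part $P'$, define
$$J(P)=\int_a^b(D^\alpha_{a+}P)_r(x_r)\,\mathcal Dy(r)\,dr+\int_a^b(D^{2\alpha-1}_{a+}P')_r\,\Lambda(r)\,dr.$$
The evaluation at $x_r$ is performed inside the integral defining $D^\alpha_{a+}$. The functional $J$ is linear.

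From now on let $P_r(\xi)=Z_r+Z'_r(\xi-x_r)$ for $r\in[a,b]$. Then $(P_r-P_s)(x_r)=Z^\#_{sr}$, so $J(P)$ is the integral (2).

Let $p$ be a fixed affine map. The function $D^\mu_{a+}\mathbf 1_{[s,b]}(r)=\mathbf 1_{r>s}(r-s)^{-\mu}/\Gamma(1-\mu)$ is the kernel of $I^{1-\mu}_{b-}$. By (F1) and (16),
$$\begin{aligned}J(p\mathbf 1_{[s,b]})&=I[p(x)\mathcal Dy](s)+p'\,II\Lambda(s)\\&=p(x_s)\,I\mathcal Dy(s)+p'\,I[x_{s\cdot}\otimes\mathcal Dy+\mathcal DX](s).\end{aligned}$$
By (1), the last bracket is $\mathcal Dw$ for the $\beta$-Hölder path $w_t=X_{st}$ on $[s,b]$. So (15) gives $J(p\mathbf 1_{[s,b]})=p(x_s)y_{sb}+p'X_{sb}$. Subtracting the same identity at $t$ and using (1), we get
$$J(p\mathbf 1_{[s,t)})=p(x_s)y_{st}+p'X_{st}.\tag{17}$$
Given a partition $\pi$, let $[r_-,r_+)$ be the cell containing $r$, and put $P^\pi_r=P_{r_-}$. By (17),
$$J(P^\pi)=\sum_{[s,t]\in\pi}(Z_sy_{st}+Z'_sX_{st}).$$

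**Step 3: the limit.** Each of the two terms of $J(P)$ has the form
$$\int_a^b\int_{-\infty}^r\frac{E(s,r)}{(r-s)^{1+\mu}}\,\phi(r)\,ds\,dr,$$
where $\phi$ is bounded and $|E(s,r)|\le C(r-s)^\kappa$ for $s\ge a$. The two cases are:

- $E=(P_r-P_s)(x_r)$, with $\mu=\alpha$ and $\kappa=(1+\lambda)\beta$;
- $E=P'_r-P'_s$, with $\mu=2\alpha-1$ and $\kappa=\lambda\beta$.

In both, $\mu<\kappa<1$. Define $E^\pi$ from $P^\pi$ in the same way. Then $E^\pi\to E$ uniformly as $|\pi|\to0$. Outside the strip $\{a\le s<r<s+\ell\}$ the weight $(r-s)^{-1-\mu}$ is integrable, so that part of the integral converges.

On the strip, $E^\pi(s,r)=0$ unless $r\ge s_+$. In that case
$$|E^\pi(s,r)|=|E(s_-,r)-E(r_-,r)|\le C(r-s)^\kappa+C(s-s_-)^\kappa.$$
So the strip contributes to $J(P)$ and $J(P^\pi)$ at most
$$C\ell^{\kappa-\mu}+C\int_a^b(s-s_-)^\kappa(s_+-s)^{-\mu}ds\le C\big(\ell^{\kappa-\mu}+|\pi|^{\kappa-\mu}\big).$$
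Letting $|\pi|\to0$ and then $\ell\to0$ proves part 1. Part 2 follows, because there $X_{st}=O((t-s)^{1+\beta})$.

**Step 4: the estimate.** By (17), the left side of (3) is $|J(P-P_a\mathbf 1_{[a,b]})|$. For this path the numerator in Step 3 is $E(s\vee a,r)$. It is bounded by $((r-s)\wedge L)^\kappa$ times $\|Z^\#\|_{(1+\lambda)\beta}$ or $\|Z'\|_{\lambda\beta}$, respectively. Now (14) and (16) give (3), since
$$1+\big((1+\lambda)\beta-\alpha\big)+\nu=1+(\lambda\beta-2\alpha+1)+2\nu=\theta.\qquad∎$$

## 4. The system (4): end of the proof of Theorem B

Two additive functions of intervals that are related by $\approx$ are equal, as one sees by summing over fine partitions.

Let $(x,y,X)$ be any multiplicative functional, and fix $t$ and $k$. By (1), $v_{su}=Y^{\cdot k}_{su}+y_{su}y^k_{ut}$. Inserting the definition of $V$ into Theorem A(1) and (3) gives
$$V_{ab}=\lim_{|\pi|\to0}\sum_{[s,u]\in\pi}\big(x_{as}\otimes v_{su}+X_{su}y^k_{st}\big)=X_{ab}y^k_{at}+O((b-a)^\theta).$$
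The first expression shows that $(x,v,V)$ satisfies (1). Its norms are bounded uniformly in $t$, by the second expression and the formula for $v_{su}$. Using (3) twice, and $3\beta>1$, we obtain uniformly in $a\le b\le t$
$$\int_a^bf(x)\,dv\approx f(x_a)v_{ab}+f'(x_a)X_{ab}\,y^k_{bt}\approx f(x_a)Y^{\cdot k}_{ab}+\Big(\int_a^bf(x)\,dy\Big)y^k_{bt}.\tag{18}$$

We claim that (4) is equivalent to
$$x_{ab}\approx f(x_a)y_{ab}+f'(x_a)X_{ab},\qquad X_{ab}\approx f(x_a)Y_{ab}.\tag{19}$$
The first parts of (4) and (19) are equivalent by (3) and additivity. The second part of (4) gives that of (19) on taking $b=t$ in (18). Conversely, under (19), relation (18) reads
$$\int_a^bf(x)\,dv\approx X^{\cdot k}_{ab}+x_{ab}y^k_{bt}=X^{\cdot k}_{at}-X^{\cdot k}_{bt}.$$
Both ends are additive in $[a,b]$, so they are equal. Taking $b=t$ proves the claim.

Clearly (19) implies (8). Conversely, let $x$ solve (8). Then $x$ is $\beta$-Hölder and $x_{st}-f(x_s)y_{st}=O((t-s)^{2\beta})$. So $(x,f(x))$ is an integrand for $(y,y,Y)$. Using that integral, set
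$$X_{st}=\int_s^tx\otimes dy-x_s\otimes y_{st}.$$
Additivity gives (1), and (3) gives $X_{st}=f(x_s)Y_{st}+O((t-s)^\theta)$. Thus $(x,y,X)$ is a multiplicative functional satisfying (19). This $X$ is the only possible choice, since the difference of two choices is additive and $\approx0$.

So $(x,X)\mapsto x$ is a bijection from the solutions of (4) to the solutions of (8). Theorem B now follows from §2. ∎

## 5. The kernel form: proof of Theorem A(4)

**Step 1: inversion.** Set $X_{st}=0$ for $t\le s$. Let $a\le\xi<\xi'\le\eta\le b$, $h>0$ and $e=(\eta-h)\vee\xi$. By (1), the difference $X_{\xi\eta}-X_{\xi,\eta-h}-X_{\xi'\eta}+X_{\xi',\eta-h}$ equals
$$\begin{cases}x_{\xi\xi'}\otimes y_{e\eta}&\text{if }e\ge\xi',\\ X_{e\xi'}+x_{\xi e}\otimes y_{e\eta}+x_{e\xi'}\otimes y_{\xi'\eta}&\text{if }e<\xi'.\end{cases}$$
Its norm is at most $2N(\xi'-\xi)^\beta(h\wedge L)^\beta$. Since $\beta>1-\gamma$, the function $\xi\mapsto D^{1-\gamma,\eta}_{\xi+}X_{\xi\eta}$ is $\beta$-Hölder, uniformly in $\eta$, and it vanishes at $\xi=\eta$. Hence $\Gamma^\gamma X$ is bounded, and two applications of (F2) give
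$$X_{st}=\frac1{\Gamma(1-\gamma)^2}\iint_{s<\xi<\eta<t}(\xi-s)^{-\gamma}(t-\eta)^{-\gamma}\,\Gamma^\gamma X\,d\xi\,d\eta .$$
Consequently $\mathcal DX(u)=\iint k_u\,\Gamma^\gamma X$, where
$$k_u(\xi,\eta)=\mathbf 1_{u<\xi<\eta<b}\,\frac{(1-\alpha)(\xi-u)^{-\gamma}}{\Gamma(\alpha)\Gamma(1-\gamma)^2}\int_\eta^\infty\big((t\wedge b)-\eta\big)^{-\gamma}(t-u)^{\alpha-2}dt .$$

**Step 2: monotonicity.** The kernel $k_u(\xi,\eta)$ is nonnegative and increases with $u$ as long as $u<\xi$. Its total mass is $C(b-u)_+^{1+\alpha-2\gamma}$ by scaling, and this is nonincreasing in $u$. So for $r<u$, the function $k_r-k_u$ has nonnegative integral and is nonpositive on $\{\xi>u\}$. Therefore
$$\|k_r-k_u\|_{L^1}\le2\iint_{\xi<u}k_r\le C\big((u\wedge b)-r\big)^{1-\gamma}(b-r)^{\alpha-\gamma}.$$
For the last inequality, drop the constraint $\xi<\eta$, integrate in $\xi$ and in $\eta\in(r,t\wedge b)$, and use (14).

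Since $1-\gamma>1-\alpha$, the derivative $\tilde K_r=D^{1-\alpha,u}_{b-}k_u|_{u=r}$ converges absolutely in $L^1$. By (14) and Fubini's theorem,
$$\|\tilde K_r\|_{L^1}\le C(b-r)^{2(\alpha-\gamma)},\qquad\Lambda(r)=\iint\tilde K_r\,\Gamma^\gamma X .$$

**Step 3: $\tilde K=K$.** For $\xi<\eta$, put $g_u(\xi,\eta)=\mathbf 1_{u<\xi}\mathbf 1_{\eta<b}(\eta-u)^{\alpha-1}/\Gamma(\alpha)$. Then
$$g_u(\xi,\eta)=\frac{1-\alpha}{\Gamma(\alpha)}\int_u^\infty\mathbf 1_{u<\xi}\,\mathbf 1_{\eta<t\wedge b}\,(t-u)^{\alpha-2}dt.$$
Differentiating the indicators as in §3 gives $k_u=D^{\gamma,\xi}_{r+}D^{\gamma,\eta}_{b-}g_u$ for $u\ge r$.

Next, by definition $r\mapsto G_r$ is a fractional integral of order $2\alpha-1$. So (F1) gives, for $r<\xi<\eta<b$,
$$I^{1-\alpha,r}_{\xi-}G_r=\frac1{\Gamma(\alpha)^2\Gamma(1-\alpha)}\int_r^\xi\frac{(\eta-\xi)^\alpha(u-r)^{\alpha-1}}{(\xi-u)^\alpha(\eta-u)}du=g_r.$$
Indeed, the substitution $\tau=\frac{(u-r)(\eta-\xi)}{(\xi-u)(\eta-r)}$ turns the integral into
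$$(\eta-r)^{\alpha-1}\int_0^\infty\frac{\tau^{\alpha-1}}{1+\tau}d\tau=(\eta-r)^{\alpha-1}\Gamma(\alpha)\Gamma(1-\alpha).$$
By (F3) and continuity, $G_r=D^{1-\alpha,u}_{b-}g_u|_{u=r}$.

Thus $K_r$ and $\tilde K_r$ are obtained by applying the same three derivatives to $g$, in different orders. To justify the exchange, fix $r<\xi<\eta<b$ and let $u>r$, $\xi'<\xi$, $\eta'>\eta$. The triple difference of $g$ is
$$\mathbf 1_{\xi'\le r}\,\psi(r)-\mathbf 1_{\xi'\le u<\xi}\,\psi(u),\qquad\text{where }\psi(u)=g_u(\xi,\eta)-g_u(\xi,\eta').$$
On $[r,\xi)$ we have $|\psi|+|\psi'|\le C(1\wedge(\eta'-\eta))$, with $C$ depending on the fixed point. So the triple difference is at most
$$C\big(1\wedge(\eta'-\eta)\big)\Big[\big(1\wedge(u-r)\big)\mathbf 1_{\xi'\le r}+\mathbf 1_{r<\xi'\le u<\xi}\Big].$$
This is integrable against $(u-r)^{\alpha-2}(\xi-\xi')^{-1-\gamma}(\eta'-\eta)^{-1-\gamma}$. Fubini's theorem gives $K_r=\tilde K_r$. ∎
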